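# An optimal crossing lemma for non-homotopic multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann, Pach, Tóth and Ueckerdt proved that a multigraph with $n$ vertices, $e>4n$ edges and no empty lens has $\Omega(e^{2.5}/n^{1.5})$ crossings, and $\Omega(e^3/n^2)$ crossings if adjacent edges do not cross. These are instances, with $t=2$ and $t=1$, of the following result. Suppose that in a non-homotopic multigraph all pairs of edges cross at most $t$ times, or adjacent pairs at most $t-1$ times, or parallel pairs at most $t-2$ times, where $t\le\log_2(e/n)$. Then there are at least $c\,t^2e^{2+1/t}/n^{1+1/t}$ crossings, for an absolute constant $c>0$. Edges may cross themselves. The bound is optimal in $n$, $e$ and $t$ simultaneously. We also prove optimal bounds for unrestricted non-homotopic multigraphs and for the number of crossing pairs of edges. Finally, for $k<n$ we determine the maximum size of a non-homotopic $k$-crossing multigraph up to a factor $2^{O(k)}$.

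## 1. Introduction

All multigraphs are drawn in the plane. Loops and self-crossings are allowed. No edge passes through a vertex, and there are finitely many crossings, each a proper crossing of two strands. An edge is *simple* if it does not cross itself. We write $\operatorname{cr}(G)$ for the number of crossings, including self-crossings, and $\operatorname{pcr}(G)$ for the number of pairs of distinct edges that cross.

Two edges are *homotopic* if one can be deformed into the other with its endpoints fixed and its interior avoiding all vertices. A loop is *trivial* if it is homotopic to arbitrarily small loops. A multigraph is *non-homotopic* if it has no two homotopic edges and no trivial loop.

Throughout, $G$ has $n$ vertices and $e$ edges, and
$$d=e/n.$$
We write $\log$ for $\log_2$. All constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, are absolute unless a subscript indicates otherwise.

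**Definition.** For an integer $t\ge1$, a multigraph is *$t$-restricted* if it satisfies at least one of the following conditions.

- **(A)** Any two distinct edges cross at most $t$ times.
- **(B)** Any two distinct adjacent edges cross at most $t-1$ times.
- **(C)** $t\ge2$, and any two distinct parallel edges cross at most $t-2$ times.

### Previous results

The Crossing Lemma [1, 14] gives $\operatorname{cr}(G)=\Omega(e^3/n^2)$ for simple graphs with $e>4n$. A loopless multigraph is *separated* if any two parallel edges form a simple closed curve with a vertex on each side. Extending work of Pach and Tóth [16], Kaufmann, Pach, Tóth and Ueckerdt [11] proved that for $e>4n$ a separated multigraph has $\Omega(e^{2.5}/n^{1.5})$ crossings. If moreover adjacent edges do not cross, it has $\Omega(e^3/n^2)$ crossings. These multigraphs are non-homotopic, and they are $2$-restricted and $1$-restricted, respectively.

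The best subsequent bounds for $e>4n$ are as follows.

- For simple edges satisfying (A), Hubard and Parlier [9] used Przytycki's theorem on systems of arcs [17] to prove
$$\operatorname{cr}(G)\ge \frac{1}{10^6\,t}\,d^{1/t}\,\frac{e^2}{n}.$$
The case $t=1$ answers the question left open in [11] and removes a logarithm from a bound of Fox, Pach and Suk [5].
- For $x$-monotone edges satisfying (A), (B) or (C), Girão, Illingworth, Scott and Wood [8] proved $\operatorname{cr}(G)=\Omega_t(d^{1/t}e^2/n)$.
- For arbitrary non-homotopic multigraphs, Pach, Tardos and Tóth [15] proved $\operatorname{cr}(G)\ge e^2/(24n)$. They also constructed examples with $O((e^2/n)\log^2d)$ crossings. Hubard and Parlier [10] proved a lower bound of the form $c(e^2/n)(\log^2d-Cn)$. This matches the examples once $\log d$ exceeds a constant multiple of $\sqrt n$.

Let $F(n,k)$ be the maximum number of edges of a non-homotopic $n$-vertex multigraph in which any two edges cross at most $k$ times and each edge crosses itself at most $k$ times. Determining it is Problem 1 in Tóth's survey [19]. Hubard and Parlier [10] proved $F(n,k)\le2^{O(\sqrt{nk})}$ for $k\geq 1$. For simple edges, Przytycki's theorem gives the upper bound $(k+2)!\,n^{k+1}$; see [9].

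### New results

**Theorem 1.** There is an absolute constant $c>0$ such that every non-homotopic multigraph $G$ with $e>4n$ satisfies the following.

(a) If $G$ is $t$-restricted and $t\le\log d$, then
$$\operatorname{cr}(G)\ge c\,t^2d^{1/t}\,\frac{e^2}{n}.$$

(b) With no restriction on the crossings,
$$\operatorname{cr}(G)\ge c\,(\log d)^2\,\frac{e^2}{n}.$$

**Theorem 2.** Let $G$ be non-homotopic and $t$-restricted, with simple edges, $e>4n$ and $t\le\log d$. Then
$$\operatorname{pcr}(G)=\Omega\!\left(t\,d^{1/t}\,\frac{e^2}{n}\right).$$
In particular, both bounds of [11] hold for the number of crossing *pairs* of edges.

**Theorem 3.** There is an absolute constant $C$ such that, for $1\le k<n$,
$$\binom{n}{k+1}\le F(n,k)\le C^k\binom{n}{k+1}.$$

The new part of Theorem 3 is the upper bound. The next proposition, a variant of constructions in [8, 17], shows that Theorems 1(a) and 2 are optimal.

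**Proposition 4.** If $e>4n$ and $5t\,d^{1/t}\le n$, there is a loopless non-homotopic multigraph with $n$ vertices and $e$ simple edges that satisfies (A), (B) and, when $t\ge2$, (C), and has
$$\operatorname{pcr}(G)\le5t\,d^{1/t}\frac{e^2}{n},\qquad \operatorname{cr}(G)\le5t^2d^{1/t}\frac{e^2}{n}.$$

Every multigraph as in Theorem 2 has $t\,d^{1/t}=O(n)$, by Lemma 9. So for simple edges the range of the proposition cannot be enlarged, apart from the constant $5$. Theorem 1(b) matches the construction of [15] for all $n\ge2$ and $e>4n$. It is also the right bound for $t$-restricted multigraphs with $t>\log d$ and $n\ge20\log d$, as Proposition 4 with parameter $\lfloor\log d\rfloor$ shows.

Compared with [9], Theorem 1(a) gains a factor of order $t^3$, allows self-crossings, and needs only one of (A), (B), (C). For fixed $t$ and simple edges, the exponent $1/t$ is already accessible through Przytycki's theorem. We do not optimize the absolute constants.

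Part (b) is a short adaptation of the method of [10]. The main work is part (a). We divide the drawing into parts so that a typical edge makes only $O(t)$ visits to parts. We then bound the number of edges following a given sequence of parts by a new counting lemma, Lemma 6.

## 2. Preliminaries

If $n=1$, every loop is trivial, so we assume $n\ge2$. The edges of a crossing-free non-homotopic multigraph extend to an ideal triangulation of the sphere with $n+1$ punctures, so there are at most $3n-3$ of them. Deleting one edge per crossing gives
$$\operatorname{cr}(G)\ge e-3n>e/4\qquad\text{if }e>4n. \tag{1}$$
If the edges are simple, the same holds for $\operatorname{pcr}(G)$.

Put $\Delta=\lceil2d\rceil$. For $d>4$ we have $\Delta+1\le3d$. We use a version of the standard vertex splitting.

**Lemma 5.** A non-homotopic multigraph $G$ can be modified near its vertices to give a non-homotopic multigraph $G'$ with $e$ edges, at most $3n$ vertices, maximum degree at most $\Delta$, and the same crossings. If $G$ is $t$-restricted, so is $G'$.

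*Proof.* Take a small disc around each vertex $v$. Divide the edge-ends in it into $\lceil\deg(v)/\Delta\rceil$ consecutive groups of size at most $\Delta$. Let each group end at a new vertex in the disc, without creating crossings, and keep $v$ as an isolated vertex. There are at most $2n+2e/\Delta\le3n$ vertices. Edges that are adjacent or parallel in $G'$ were so in $G$.

Join each new vertex to its old vertex by a fixed segment. An edge of $G'$, extended by these segments, is homotopic in $G$ to the original edge, since the two differ only in their end pieces inside the discs. Hence two homotopic edges or a trivial loop in $G'$ would give the same in $G$. ∎

## 3. Proof of Theorem 1(b)

We apply the hyperbolic length–area method of [10] directly to the edges of $G'$. Let $X=\operatorname{cr}(G)$, and let $S$ be the sphere punctured at $\infty$ and at the vertices of $G'$. Thicken the edges to bands, and choose a Riemannian metric on $S$ with the following flat pieces.

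- A neighbourhood of each puncture is a half-infinite cylinder of circumference $2\Delta$.
- Each band has width $1$, and runs parallel to the axis inside its end cylinders.
- Bands overlap only at crossings, where two strands meet at right angles in a unit square.
- Each piece of a band between consecutive crossing squares or cylinders is a unit square.

Elsewhere the metric is arbitrary. Truncate the bands at depth $4\Delta$ in the cylinders. The truncated bands cover each point at most twice, and the sum of their areas is
$$A=2X+(2X+e)+8\Delta e\le4X+24de.$$

By uniformization, our metric is conformal to a complete hyperbolic metric, with a cusp at each puncture. Its area is $2\pi|\chi(S)|\le6\pi n$. Let $\rho$ be the ratio of the hyperbolic length element to ours.

In the upper half-plane, normalize a cusp to lie at $\infty$, with stabilizer generated by $z\mapsto z+1$. Its *standard horoball* is $\{\operatorname{Im}z>1\}$. The standard horoballs at all lifts of all cusps are pairwise disjoint [3, §4.4]. A lift of an edge $f$ joins two distinct lifted cusps, because $f$ is not a trivial loop. Let $\ell_f$ be the distance between their standard horoballs.

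**Upper bound on the lengths.** A cylinder is conformally the upper half-plane modulo $z\mapsto z+1$, with depth $4\Delta$ corresponding to height $2$. By the Schwarz–Pick lemma, each circle at depth at least $4\Delta$ has hyperbolic length at most $1/2$ in $S$. Since $2\sinh(\operatorname{dist}(z,z+1)/2)=1/\operatorname{Im}z$, such a circle lifts into the standard horoball of its cusp.

Every longitudinal line of the truncated band of $f$ therefore has hyperbolic length at least $\ell_f$. Integrating across the bands and applying Cauchy–Schwarz gives
$$\sum_f\ell_f\le\sum_f\int_{\operatorname{band}(f)}\rho\le\sqrt{12\pi nA}. \tag{2}$$

**Lower bound on the lengths.** Orient the edges, and lift all edges starting at a given vertex so that they start at the normalized cusp $\infty$. Their other ends are distinct modulo $1$, since lifts with the same two ends project to homotopic edges.

The horoball at the other end of $f$ is a Euclidean disc of diameter $\exp(-\ell_f)$. These discs and their integer translates are disjoint and lie in the strip $0<\operatorname{Im}z<1$. So the sum of $\frac\pi4\exp(-2\ell_f)$ over these edges is at most $1$. Summing over all vertices gives $\sum_f\exp(-2\ell_f)\le4n$. By convexity,
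$$\sum_f\ell_f\ge\frac e2\ln\frac d4. \tag{3}$$

Inequalities (2) and (3) give
$$X\ge\left(\frac{\ln^2(d/4)}{192\pi}-6\right)\frac{e^2}{n}.$$
This proves (b) when $d$ exceeds an absolute constant. For bounded $d$, use (1). ∎

## 4. Counting walks with few crossings

The vertices and edges of auxiliary plane graphs will be called *nodes* and *links*. Let $Q$ be a simple plane graph of maximum degree at most $3$. A walk is *reduced* if it never traverses a link and immediately returns along it. Let $\mathcal W$ be a finite set of directed reduced walks of positive length, each beginning and ending at a leaf.

A *prefix* is an initial segment, of positive length, of a member of $\mathcal W$. Write $u\le v$ if $v$ extends $u$. The prefixes form a forest with one root for each starting leaf. Its maximal elements are exactly the members of $\mathcal W$, since a reduced walk cannot pass through a leaf. A prefix has at most two children, and it is a *fork* if it has two. In that case one child turns left and the other turns right.

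Suppose that distinct prefixes $y,y'$ have the same last directed link, and follow them backwards. Neither is a final segment of the other, since both start at leaves. So they separate at a node of degree $3$. Write $y\prec y'$ if, travelling forwards, $y$ enters their common final segment from the left. This is a lexicographic order, so it linearly orders the prefixes with a given last directed link.

A *switch* of distinct walks $W,W'\in\mathcal W$ is a pair of distinct prefixes $y<W$, $y'<W'$ with the same last directed link, such that one of the following holds:

- $y\prec y'$, the walk $W$ turns right after $y$, and $W'$ turns left after $y'$;
- $y'\prec y$, the walk $W$ turns left after $y$, and $W'$ turns right after $y'$.

In other words, the two walks exchange sides along a common segment.

Suppose that every prefix has a *stage* in $\{0,\dots,L\}$, and that stages do not decrease under extension. The *type* of a fork consists of its stage and its last directed link.

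**Lemma 6.** Suppose that there are at most $N$ starting leaves, and at most $N$ types of forks at each stage. If any two distinct members of $\mathcal W$ have at most $k$ switches, then
$$|\mathcal W|\le2^{L+1}(5N)^{k+1}.$$

Forks play a role similar to the "nibs" of [17], and Claim 1 follows Pajor's inductive proof of the Sauer–Shelah lemma. We use chains of forks of one type to handle walks that return many times to the same link.

*Proof.* A *letter* is a triple $(x,a,b)$, where $x$ is a type and $a,b\ge0$ are integers. Its *weight* is $1+\max(a,b)$. A *code* is a finite sequence of letters, and its weight is the sum of their weights.

We define recursively when a prefix $u$ *realizes* a code. Every prefix realizes the empty code. It realizes $(x,a,b)\omega$ if there is a chain of forks of type $x$,
$$u\le u_0<u_1<\dots<u_{a+b},$$
such that

- both children of every $u_i$ realize $\omega$, and
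- the walk $u_{a+b}$ turns left after exactly $a$ of the forks $u_0,\dots,u_{a+b-1}$, and right after the other $b$.

A code realized by an extension of $u$ is also realized by $u$.

**Claim 1.** The number of codes realized by $u$ is at least the number of members of $\mathcal W$ that extend $u$.

Use induction from the maximal prefixes towards the roots. The claim is immediate unless $u$ is a fork. Let $u$ be a fork of type $x$, and let $\mathcal C_1,\mathcal C_2$ be the sets of codes realized by its children. Then $u$ realizes all of $\mathcal C_1\cup\mathcal C_2$.

For $\omega\in\mathcal C_1\cap\mathcal C_2$, take a longest chain of type-$x$ forks $\ge u$ whose children all realize $\omega$. Such chains exist, since $u$ alone is one. The chain gives a code $(x,a,b)\omega$ realized by $u$. Neither child of $u$ realizes this code, for otherwise we could prepend $u$ to its chain and get a longer one. Different $\omega$ give different codes. So $u$ realizes at least
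$$|\mathcal C_1\cup\mathcal C_2|+|\mathcal C_1\cap\mathcal C_2|=|\mathcal C_1|+|\mathcal C_2|$$
codes, which proves Claim 1.

**Claim 2.** If incomparable prefixes $u,u'$ realize the same code of weight $p$, then some walks $W\ge u$ and $W'\ge u'$ in $\mathcal W$ have at least $p$ switches $(y,y')$ with $y\ge u$ and $y'\ge u'$.

Use induction on the length of the code, the empty code being trivial. Write the code as $(x,a,b)\omega$. By mirror symmetry, assume $a\ge b$.

In a chain witnessing the code for $u$, let $Y$ consist of the last fork and the $a$ forks after which the chain turns left. Define $Y'$ in the same way for $u'$. These are disjoint sets of $a+1$ forks each, all with the same last directed link. Let $y$ be the $\prec$-least element of $Y\cup Y'$. By symmetry, assume $y\in Y$.

Let $z$ be the right child of $y$, and let $z'$ be the left child of the last fork of $Y'$. Every $W\ge z$ turns right after $y$, and every $W'\ge z'$ turns left after each member of $Y'$. So all $a+1$ pairs $(y,y')$ with $y'\in Y'$ are switches of $W$ and $W'$.

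The prefixes $z,z'$ are incomparable and both realize $\omega$. By induction, we can choose $W\ge z$ and $W'\ge z'$ with $p-a-1$ switches whose prefixes extend $z$ and $z'$. These differ from the switches already found, because $y<z$. This proves Claim 2.

**Claim 3.** If a prefix realizes a code of weight $p\ge1$, then some two distinct members of $\mathcal W$ have at least $p-1$ switches.

Again write the code as $(x,a,b)\omega$, assume $a\ge b$, and define $Y$ as above. Let $y$ be the $\prec$-least element of $Y$. Let $z$ be the right child of $y$, and let $z'$ be the left child of the last fork of $Y$. They are incomparable, since $z'$ turns left after $y$.

Any $W\ge z$ and $W'\ge z'$ have the $a$ switches $(y,y')$ with $y'\in Y\setminus\{y\}$. Claim 2, applied to $z,z'$ and $\omega$, supplies $p-a-1$ further switches. This proves Claim 3.

It remains to count codes. The stages of the letters of a realized code are nondecreasing. For each type there are $2j-1\le3^{j-1}$ letters of weight $j$. Summing over the number $m$ of letters, the number of realized codes of weight $p\ge1$ is at most
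$$\sum_{m=1}^p\binom{p-1}{m-1}3^{p-m}\binom{L+m}{m}N^m\le2^L(2N+3)^p\le2^L(5N)^p.$$

By Claim 3, no realized code has weight above $k+1$. By Claim 2, a code of weight $k+1$ is realized by at most one root. Applying Claim 1 to all roots gives
$$|\mathcal W|\le2^L\Big((5N)^{k+1}+N\sum_{p=0}^k(5N)^p\Big)\le2^{L+1}(5N)^{k+1}.\qquad∎$$

## 5. Partitioning a weighted plane graph

The next lemma is a dual form of the cycle separator theorem of Gazit and Miller [7]. We include a proof using the minimal-cycle idea of Alon, Seymour and Thomas [2].

**Lemma 7.** Let $J$ be a connected simple plane graph of maximum degree at most $3$, with positive link weights $w$. Put $\sigma=(\sum_h w(h)^2)^{1/2}$. Suppose that the nodes have nonnegative masses with total $1$, none exceeding $1/5$. Then the nodes can be split into two connected sets, each of mass at least $1/5$, so that the links between them have total weight at most $10\sigma$.

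*Proof.* We are done if some bridge has mass at least $1/5$ on each side. Otherwise direct each bridge towards its heavier side, and take a $2$-edge-connected component $B$ with no outgoing bridge. Every branch attached to $B$ by a bridge has mass below $1/5$. Hence $B$ is not a single node. Being bridgeless with degrees at most $3$, it is $2$-connected, and each of its nodes carries at most one branch. Move the mass of each branch to its node of attachment.

Consider the dual of $B$, with the weights as lengths. Each face is bounded by a cycle of two or three links and has mass at most $2/5$. The face perimeters $p(\Phi)$ satisfy
$$p(\Phi)<2\sigma,\qquad\sum_\Phi p(\Phi)^2\le6\sigma^2.$$
A cycle in the dual splits $B$ into two connected sets. So it suffices to find a cycle of length at most $10\sigma$ with mass at least $1/3$ on each side.

Among the discs on the sphere that have mass at least $1/3$ and are bounded by a cycle of length at most $10\sigma$, choose a disc $U$ with the fewest faces. The complement of a face is one candidate. Let $Z$ be the boundary of $U$ and $\lambda$ its length. Suppose, for a contradiction, that $U$ has mass above $2/3$.

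A *chord* is a path with distinct ends on $Z$ that otherwise lies in the interior of $U$. A chord splits $U$ into two discs. One of them has mass at least $1/3$, so its boundary is longer than $10\sigma$. This has two consequences.

- Every chord is longer than one of the arcs of $Z$ between its ends. Hence distances between points of $Z$, measured in the part of the graph lying in $U$, are attained along $Z$.
- We have $\lambda>8\sigma$. Indeed, $U$ is not a single face, so the boundary of a face of $U$ sharing a link with $Z$ contains a chord. That chord is shorter than $2\sigma$.

Let $\delta$ be the graph distance in $U$ from a fixed node of $Z$. Take $s\in(\lambda/8,3\lambda/8)$ different from the values of $\delta$ at nodes. Mark each link of $U$ with $\delta<s$ at one end and $\delta>s$ at the other. Links have length at most $\sigma<\lambda/8$, so exactly two links of $Z$ are marked. They contain the two points of $Z$ with $\delta=s$, which are at distance at least $\lambda/4$ from each other.

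Every face has zero or two marked links. So a chain of distinct faces with marked links joins the two marked links of $Z$, and the perimeters of these faces sum to at least $\lambda/4$. A face $\Phi$ has marked links only for $s$ in an interval of length at most $p(\Phi)/2$. Integrating over $s$ gives
$$\lambda^2/16\le\tfrac12\sum_\Phi p(\Phi)^2\le3\sigma^2,$$
contradicting $\lambda>8\sigma$. ∎

We deduce a weighted variant of $r$-divisions with few holes; compare [6, 12, 18]. Let $H$ be a weighted graph with distinguished nodes called *terminals*. For a set $P$ of nodes, write

- $\partial(P)$ for the total weight of the links leaving $P$,
- $\tau(P)$ for the number of terminals in $P$,
- $\gamma(P)$ for the number of components of $H-P$.

**Lemma 8.** Let $H$ be a connected simple plane graph of maximum degree at most $3$, with $m$ terminals. Suppose that $0<w(h)\le\sqrt R$ for every link $h$, and put $M=\sum_h w(h)^2$. For every real $r\ge1$, the nodes can be partitioned into $O(1+M/R+m/r)$ connected parts, each satisfying
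$$\partial(P)=O(\sqrt R),\qquad\tau(P)=O(r),\qquad\gamma(P)=O(1).$$

*Proof.* **First phase.** Give node $v$ the mass $\mu(v)=\sum_{h\ni v}w(h)^2\le3R$. Starting with one part, use Lemma 7 to split any part with $\mu(P)>15R$. Every new part has mass above $3R$, so we finish with $O(1+M/R)$ parts.

Splitting $P$ cuts weight at most $10\sqrt{\mu(P)}$. Charge $10\mu(v)/\sqrt{\mu(P)}$ to each $v\in P$. The masses of the successively split parts containing $v$ exceed $R$, and each is at most $4/5$ of the previous one. So the total weight cut is $O(M/\sqrt R)$.

Also, $\gamma(P)$ is at most the degree of $P$ in a fixed spanning tree of the adjacency graph of the parts. Therefore the quantities
$$\phi(P)=\partial(P)/\sqrt R+\tau(P)/r+\gamma(P)$$
sum to $O(1+M/R+m/r)$.

**Second phase.** As long as some part has $\phi(P)>410$, split it as follows. Distribute the mass $\phi(P)$ among its nodes. Assign the contribution of a leaving link to its end in $P$, that of a terminal to itself, and that of a component of $H-P$ to one adjacent node of $P$. Each node receives at most $7$.

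Lemma 7 gives connected sets $P_1,P_2$ with masses $\phi_1,\phi_2\ge82$, where $\phi_1+\phi_2=\phi(P)$. The weight cut is at most $10\sqrt{15R}<40\sqrt R$. Every component of $H-P_1$, except the one containing $P_2$, is a component of $H-P$ that was assigned to $P_1$. The same holds with the indices exchanged. Hence
$$\phi(P_i)\le\phi_i+41\qquad(i=1,2).$$
The values of $\phi$ on other parts do not change.

We claim that a part with $\phi(P)\le y$, where $y\ge123$, produces at most $y/41-2$ final parts. This is clear if the part is not split. Otherwise, induction on $|P|$ bounds the number by
$$\sum_{i=1}^2\Big(\frac{\phi_i+41}{41}-2\Big)=\frac{\phi(P)}{41}-2.$$
So each part $P$ from the first phase produces $O(1+\phi(P))$ final parts, and all final parts have $\phi\le410$. ∎

## 6. Proof of Theorem 1(a)

Let $X=\operatorname{cr}(G)$. Take $G'$ from Lemma 5 and orient its edges. Work on the sphere, with $\infty$ as an additional isolated vertex. There are at most $4n$ vertices, which we call terminals. Put
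$$r=\min\Big\{n,\ \max\Big\{1,\ \frac{X}{t^2d^2n}\Big\}\Big\}.$$
We shall prove that, for an absolute constant $C_1$,
$$d\le(C_1r)^t. \tag{4}$$

This implies the theorem. If $d^{1/t}>C_1$, then $r>1$, and so $X/(t^2d^2n)\ge r\ge d^{1/t}/C_1$. If $d^{1/t}\le C_1$, then $t^2d^{1/t}\le C_1\log^2d$, and part (b) applies.

### Step 1: a plane graph carrying the drawing

Turn the drawing into a plane graph $H$ as follows.

1. Replace each crossing by two adjacent nodes of degree $3$, so that both strands use the link between them.
2. At each terminal, gather the edge-ends through a balanced binary tree whose root is joined to the terminal by one link. Give each isolated terminal a link to a new leaf.
3. Connect the components by fewer than $4n$ additional links, attached at subdivision nodes.
4. Subdivide every link twice.

The graph $H$ is connected and simple, has maximum degree at most $3$, and all terminals are leaves. We may regard $G'$ as drawn in a thin neighbourhood of $H$, with the same crossings, each edge $f$ running along a walk $W_f$.

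Let $w(h)$ be one plus the total number of traversals of the link $h$ by these walks. Then $w(h)\le\Delta+1\le3d$. At depth $i\le\lceil\log\Delta\rceil$, a binary tree has at most $2^i$ links, each of weight $O(\Delta/2^i)$. So each tree contributes $O(\Delta^2)$ to $\sum w(h)^2$. Using part (b),
$$\sum_h w(h)^2=O(X+e+n\Delta^2)=O(X+d^2n)=O(X).$$

If $r<n$, apply Lemma 8 with $R=(3tdr)^2$, noting that $X/R\le n/r$. If $r=n$, take the partition with one part. In both cases we obtain $q=O(n/r)$ connected parts with
$$\partial(P)=O(tdr),\qquad\tau(P)=O(r),\qquad\gamma(P)=O(1). \tag{5}$$
Call the links between different parts *cut links*.

At each terminal $v$, subdivide its link twice more close to $v$, and join the two new nodes by a curve passing around $v$. Subdivide this curve to keep the graph simple, and put all the new nodes in the part of $v$. This does not affect (5). Now $v$ lies in a face of its own, whose boundary has no cut link. We call it a *terminal face*.

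Remove a small open disc from every face. In a terminal face, let the closure of the disc meet $H$ and the drawing exactly at the terminal. In every other face, let it be disjoint from both. Call the remaining surface $\Sigma$. Each edge $f$ is homotopic to $W_f$ in $\Sigma$, with its endpoints fixed.

### Step 2: simplifying the graph

The *cut length* of a face is the number of occurrences of cut links in its boundary walk. It cannot equal $1$. Repeat the following operation as long as possible.

Choose a non-terminal face $\Phi$ and a link $h$ separating it from a different face, such that either $\Phi$ has cut length $0$, or $\Phi$ has cut length $2$ and $h$ is a cut link. Put the disc of $\Phi$ back into $\Sigma$. Delete $h$, and reroute every traversal of $h$ along the rest of the boundary of $\Phi$. The merged face inherits the disc of the other face, and it is terminal if that face was.

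This operation keeps the graph and every part connected, and terminal faces keep cut length $0$. It does not change the sequence of parts visited by any walk. Each $W_f$ remains homotopic to $f$ in the enlarged surface.

Let $Q$ be the final graph, and keep the name $\Sigma$ for the final surface. Every face of $Q$ contains exactly one removed disc, so $\Sigma$ deformation retracts onto $Q$. Every non-terminal face has cut length at least $3$, or has a cut link that is a bridge on its boundary. There are at most $q-1$ such bridges.

Let $\beta(P)$ be the cycle rank of $Q[P]$. Among the $\beta(P)+1$ faces of $Q[P]$, those containing no node outside $P$ are exactly the $\tau(P)$ terminal faces belonging to $P$. Each of the others contains a component of $H-P$. Hence
$$\beta(P)\le\tau(P)+\gamma(P)=O(r). \tag{6}$$
If $q\ge2$, there is at least one face of the second kind, so also $\beta(P)\ge\tau(P)$.

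Let $z$ be the number of cut links of $Q$. If $q\ge2$, Euler's formula shows that the number of non-terminal faces is
$$\sum_P(\beta(P)-\tau(P))+z-q+2\ge z-q+2.$$
Summing cut lengths gives $2z\ge3(z-q+2)-(q-1)$. Therefore
$$z\le4q, \tag{7}$$
which also holds if $q=1$.

Finally, cancel backtracks so that every $W_f$ is reduced. These walks are distinct and have positive length. Indeed, a homotopy in $\Sigma$ can be pushed off the boundary except at its fixed endpoints. Equal walks would thus give homotopic edges of $G'$, and a walk of length zero would give a trivial loop.

Cancelling backtracks does not increase the number of traversals of any link. So the total number of visits of the walks to a part $P$ is at most
$$\partial(P)+\Delta\tau(P)=O(tdr). \tag{8}$$

### Step 3: switches force crossings

We claim that distinct edges $f,g$ cross at least as many times as $W_f,W_g$ have switches.

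The preimage of $Q$ in the universal cover of $\Sigma$ is a tree, and reduced walks lift to paths in it. Fix a lift $\widetilde W_f$. A switch determines a lift $\widetilde W_g$ that shares the corresponding segment with $\widetilde W_f$. Two paths in a tree have connected intersection, so this segment is their entire intersection. In particular, different switches determine different lifts of $W_g$.

The two paths have four distinct endpoints, all on the boundary of the cover, and they exchange sides along their common segment. Their intersection number modulo $2$ is therefore $1$. This number is invariant under homotopies fixing the endpoints, so the corresponding lifts $\tilde f$ and $\tilde g$ cross.

With $\tilde f$ fixed, a crossing of $f$ and $g$ determines the lift of $g$ involved. Hence different switches give different crossings, proving the claim.

### Step 4: most walks follow few itineraries

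The *itinerary* of a walk is the sequence
$$I=(P_0,h_1,P_1,\dots,h_L,P_L)$$
of the parts it visits and the cut links it uses. Let $a(P)$ be two plus the number of cut links of $Q$ at $P$, and put
$$\kappa(I)=\prod_{i=0}^La(P_i)\ge2^{L+1}.$$
By (7), $\sum_Pa(P)\le10q$. Writing $I_f$ for the itinerary of $W_f$, we get from (8) that
$$\sum_f\log\kappa(I_f)\le O(tdr)\sum_P\log a(P)=O(tdrq)=O(te).$$
So at least $e/2$ edges satisfy $\kappa(I_f)\le K$, for some $K=2^{O(t)}$.

There are fewer than $a(P)$ ways to leave a part $P$. Hence, for fixed $P_0$ and $L$, the sum of $1/\kappa(I)$ over all itineraries is at most $1$. It follows that
$$\sum_I\kappa(I)^{-2}\le q\sum_{L\ge0}2^{-L-1}=q.$$
Thus at most $qK^2$ itineraries satisfy $\kappa(I)\le K$, and each of them has $2^{L+1}\le K$.

### Step 5: few walks follow each itinerary

Fix one of these itineraries, and consider the walks following it. Define the stage of a prefix to be its number of traversals of cut links.

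To count the types at stage $i$, attach $h_i$ and $h_{i+1}$, when they exist, to $Q[P_i]$ as pendant links. Attach just one link if they coincide. Repeatedly delete leaves other than the terminals and the outer ends of these pendant links. The portion of each walk from $h_i$ (or its start) to $h_{i+1}$ (or its end) is reduced and joins protected leaves, so it survives.

The remaining graph has cycle rank $\beta(P_i)$ and at most $\tau(P_i)+2$ leaves. By the degree-sum formula, it has at most $2\beta(P_i)+\tau(P_i)$ nodes of degree $3$. Every fork of stage $i$ ends at one of these nodes, and each node accounts for at most three types. By (5) and (6), we can choose $N=O(r)$ that bounds both the number of types at each stage and the number of terminals in each part.

By Step 3, we may now apply Lemma 6.

- Under (A), apply it to all the walks, with $k=t$.
- Under (B), divide the walks into at most $N$ classes by their first terminal, and use $k=t-1$.
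- Under (C), divide them into at most $N^2$ classes by their first and last terminals, and use $k=t-2$.

In each case, at most $K(5N)^{t+1}$ walks follow the itinerary. Together with Step 4, this gives
$$\frac e2\le qK^3(5N)^{t+1}\le2^{O(t)}\,n\,r^t.$$
This is (4), and Theorem 1 is proved. ∎

## 7. Numbers of edges and of crossing pairs

### The upper bound in Theorem 3

Let $k\ge1$. A multigraph in the definition of $F(n,k)$ has at most $ke^2$ crossings. If $d>4$ and $k\le\log d$, Theorem 1(a) gives $d^{1/k}\le n/(ck)$. Otherwise $d\le4^k$. Also, Theorem 1(b) gives $\log^2d=O(nk)$ whenever $d>4$. So for all $n,k\ge1$,
$$F(n,k)\le n\big(C_2(1+n/k)\big)^k,\qquad F(n,k)\le2^{C_2\sqrt{nk}}, \tag{9}$$
with an absolute constant $C_2$.

For $k<n$, the first bound is at most
$$2^{O(k)}\Big(\frac n{k+1}\Big)^{k+1}\le2^{O(k)}\binom n{k+1}.$$
The lower bound is given by the construction in Section 8. ∎

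**Lemma 9.** Let $1\le t\le\log d$. If a non-homotopic $t$-restricted multigraph with simple edges has $s\geq 1$ vertices and at least $sd/24$ edges, then $s=\Omega(t\,d^{1/t})$.

*Proof.* Orient the edges. Group them by none, one or both of their endpoints, according as (A), (B) or (C) holds. There are then at most $s^jF(s,t-j)$ edges, for some $j\in\{0,1,2\}$ with $j\le t$.

Apply (9), or $F(s,0)\le3s$ if $j=t$. We have $t-j\ge t/3$ whenever $j<t$, and $s^j\le4^t(1+s/t)^j$. So, for an absolute constant $C_3$,
$$d^{1/t}\le C_3(1+s/t),\qquad\log d\le C_3\sqrt{st}.$$
The second inequality and $t\le\log d$ imply $t=O(s)$. The first then gives $d^{1/t}=O(s/t)$. ∎

### Proof of Theorem 2

We use the separator theorem for string graphs, due to Lee [13]; see [4] for a proof that repairs a gap in the original. It states that a connected intersection graph of plane curves with $m\ge1$ edges has a set of $O(\sqrt m)$ vertices whose removal leaves components that each contain at most two thirds of the vertices.

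Let $Y=\operatorname{pcr}(G)$. Take $G'$ from Lemma 5, and again add $\infty$ as an isolated vertex. The intersection graph of the edges of $G'$, with shared endpoints counted as intersections, has $e$ vertices and $m\le Y+3de$ edges.

Repeatedly apply the separator theorem to components with more than $z$ vertices, where $z\geq 1$ is chosen below. For each $i\ge0$, the processed components with sizes in $(z(3/2)^i,z(3/2)^{i+1}]$ are disjoint, so there are at most $(e/z)(2/3)^i$ of them. By Cauchy–Schwarz, the total number of edges removed from $G'$ is
$$O\Big(\sum_{i\ge0}\sqrt{m(e/z)(2/3)^i}\Big)=O\big(\sqrt{me/z}\big).$$
Choose $z=C_4(Y/e+d)$, with $C_4$ large enough that this is at most $e/2$.

Keep all vertices, and consider the connected components of the remaining drawing as subsets of the sphere. There are at most $4n$ components, and each has at most $z$ edges. Call a face of a component $D$ *occupied* if it contains another component. Let $s(D)$ be the number of vertices of $D$ plus its number of occupied faces.

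Join the components by noncrossing arcs forming a spanning tree on them. Each occupied face of $D$ contains an arc incident with $D$. So there are at most $8n$ occupied faces in total, and $\sum_Ds(D)\le12n$. Some component $D$ therefore has at least $s(D)d/24$ edges. In particular, $s(D)\le24z/d$.

Add to $D$ one vertex from each occupied face, as an isolated vertex, choosing $\infty$ in the face that contains it. The resulting multigraph is non-homotopic. To see this, note that each occupied face is an open disc. Choose in it a closed disc whose interior contains all its vertices. This closed disc, minus the selected vertex, retracts onto its boundary. Composing with these retractions turns any homotopy that avoids the selected vertices and those of $D$ into one that avoids all vertices of $G'$.

Lemma 9 now gives
$$t\,d^{1/t}=O(s(D))=O\Big(\frac{Y}{de}+1\Big).$$
Since $de=e^2/n$, this proves the bound when $t\,d^{1/t}$ exceeds a sufficiently large constant. Otherwise $t$ and $d$ are bounded, and (1) for $\operatorname{pcr}$ applies.

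In a separated multigraph, a self-crossing edge has no parallel edge. It can be shortcut to a simple edge without creating a crossing pair. Since $\log d>2$, the cases $t=1$ and $t=2$ give the last assertion of the theorem. ∎

## 8. The construction

Place $s$ vertices at $(1,0),\dots,(s,0)$. For each subset $I=\{i_0<\dots<i_t\}$ of $\{1,\dots,s\}$, draw the graph of
$$p_I(x)=(x-i_0)(x-i_t)\prod_{j=1}^{t-1}\Big(x-i_j-\frac12\Big),\qquad i_0\le x\le i_t.$$
This curve meets no vertex other than its endpoints.

For an integer $x$ strictly between $i_0$ and $i_t$, the sign of $p_I(x)$ gives the parity of $|\{1\le j<t:i_j\ge x\}|$. These signs and the endpoints determine $I$. So two parallel edges pass on opposite sides of some vertex. Together they wind once around that vertex, and hence they are not homotopic.

The difference of two distinct polynomials $p_I$ has degree at most $t$. Thus two edges with $j$ common endpoints have at most $t-j$ other common points. To put the drawing in general position, replace the strands in a thin box around each common point that is not a vertex by generic straight segments. This does not increase the number of common points of any pair.

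We obtain a non-homotopic multigraph with $s$ vertices and $\binom s{t+1}$ simple edges, satisfying (A), (B) and, when $t\ge2$, (C). Taking $s=n$ and $t=k$ proves the lower bound in Theorem 3.

*Proof of Proposition 4.* Put $s=\lceil4t\,d^{1/t}\rceil+1$. Then $s\le5t\,d^{1/t}\le n$, and
$$\binom s{t+1}\ge\frac s{t+1}\Big(\frac{s-1}t\Big)^t\ge\frac{4^t}{t+1}\,sd\ge2sd.$$
Take $b=\lfloor n/s\rfloor$ disjoint copies of the construction, and add isolated vertices to reach $n$. Since $e/b\le2sd$, we can keep exactly $e$ edges, with at most $\lceil e/b\rceil$ in each copy.

Every edge then crosses at most $2sd$ others, and each of them at most $t$ times. Hence $\operatorname{pcr}(G)\le esd\le5t\,d^{1/t}e^2/n$ and $\operatorname{cr}(G)\le t\operatorname{pcr}(G)$. ∎
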